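\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{coro}[Theorem]{Corollary}
\newtheorem{con}[Theorem]{Conjecture}
\newtheorem{problem}[Theorem]{Problem}
\newtheorem{claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bfseries Covering the Hypercube $mB^n$ with Linear Excess}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3mm
\begin{abstract}
Let $f(mB^n,k)$ be the least number of hyperplanes that avoid the origin and cover every other point of $mB^n=\{0,1,\ldots,m\}^n$ at least $k$ times. For large $n$, the polynomial method gives a lower bound on the excess $f(mB^n,k)-mn$ that is linear in $k$, while the known constructions are quadratic in $k$. We determine the order of the excess: $f(mB^n,k)=mn+\Theta_m(k)$ for $k\ge3$ and all sufficiently large $n$. In particular, the conjecture of Clifton and Huang that $f(B^n,k)=n+\binom k2$ for large $n$ is false, and the term $2k-3$ in the bound of Sauermann and Wigderson is optimal up to an absolute constant factor. The same construction covers $\F_q^n\setminus\{\bm0\}$ at least $k$ times with $(q-1)n+O_q(k)$ hyperplanes avoiding the origin when $q$ is odd, which is impossible for $q=2$. The proof treats a cover as a circuit that detects its own faults.

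\vskip 6pt
\noindent
\textbf{Mathematics Subject Classification (2020):}
05B40 (primary); 05D40, 51E21, 52C17 (secondary)
\\[7pt]
\textbf{Keywords:}
Almost $k$-cover; Boolean cube; Alon--F\"uredi theorem; Clifton--Huang conjecture; fault-tolerant circuits
\end{abstract}

\section{Introduction}

The model result on covering all but one point of a finite set is due to Alon and F\"uredi \cite{AF}. For the Boolean cube $B^n=\{0,1\}^n$ it answers a question of Komj\'ath \cite{Komjath}, and for a full vector space over a finite field it goes back to Jamison \cite{Jamison} and to Brouwer and Schrijver \cite{BS}.

\begin{Theorem}[Alon and F\"uredi, 1993]\label{AF}
Let $S$ be a subset of a field with $0\in S$ and $|S|=m+1$. At least $mn$ hyperplanes are needed to cover $S^n\setminus\{\bm0\}$ without covering $\bm0$.
\end{Theorem}

An \emph{almost $k$-cover} of $S^n$ is a multiset of affine hyperplanes, none through $\bm0$, such that every other point of $S^n$ lies on at least $k$ of them. We write $f(S^n,k)$ for the least size of an almost $k$-cover and call $f(S^n,k)-mn$ the \emph{excess}. Lower bounds for general grids were obtained by Ball and Serra \cite{Ball}. Related questions have been studied for planar grids \cite{BishnoiGrid}, for layers of the cube \cite{GKN} and over $\F_2$ \cite{BBDM}. The systematic study of the real Boolean cube began with Clifton and Huang \cite{CH}.

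\begin{Theorem}[Clifton and Huang, 2020]\label{CH}
For all positive integers $n$ and $k$,
\[
\Bigl(1+\frac12+\cdots+\frac1n\Bigr)k\le f(B^n,k)\le n+\binom k2.
\]
The upper bound is attained when $k\le3$ and $n\ge2$.
\end{Theorem}

\begin{con}[Clifton and Huang, 2020]\label{CHconj}
If $n$ is sufficiently large with respect to $k$, then $f(B^n,k)=n+\binom k2$.
\end{con}

A Ramsey argument of Alon, recorded in \cite{CH}, proves the conjectured lower bound for covers that contain all the hyperplanes $x_i=1$. For arbitrary covers, Sauermann and Wigderson \cite{SW} proved that $f(B^n,k)\ge n+2k-3$ when $k\ge2$ and $n\ge2k-3$. They also showed that this is the exact answer to the corresponding problem for polynomials, which Menezes \cite{Menezes} has since solved over every field. Huang, Wang and Wang \cite{HWW} extended both the lower and the upper bound to the real grid $mB^n=\{0,1,\ldots,m\}^n$.

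\begin{Theorem}[Huang, Wang and Wang, 2026]\label{HWW}
For $k\ge3$ and $n\ge k-1$,
\[
mn+(m+1)(k-1)-1\le f(mB^n,k)\le mn+m\binom k2.
\]
\end{Theorem}

They also give a smaller upper bound when $n<\lfloor k^2/4\rfloor$. In high dimension, these results leave the excess somewhere between linear and quadratic in $k$. Our main result shows that the lower bound has the right order.

\begin{Theorem}\label{main-1}
For every $m\ge1$ there is a constant $C_m$ such that, for all $k\ge3$ and $n\ge2^{C_mk^2}$,
\[
mn+(m+1)(k-1)-1\le f(mB^n,k)\le mn+C_mk.
\]
In particular, $n+2k-3\le f(B^n,k)\le n+C_1k$ in this range.
\end{Theorem}

Some restriction on $n$ is necessary, since Theorem \ref{CH} shows that the excess of $B^k$ is at least $k\ln k-k$. Thus the excess decreases at some point as the dimension grows.

\begin{coro}\label{coro-CH}
For every sufficiently large $k$, Conjecture \ref{CHconj} is false, and there is an $n\ge k$ with $f(B^{n+1},k)=f(B^n,k)$.
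\end{coro}

\begin{remark}\label{barrier}
Theorem \ref{CH} also restricts the shape of any construction. Suppose that some $k$ coordinates occur in only $k+t$ hyperplanes of an almost $k$-cover of $B^n$. Setting all other coordinates to zero gives $t\ge k\ln k-k$. Hence linear excess cannot be reached by assigning one hyperplane to each coordinate, involving only that coordinate and earlier ones, and then adding further hyperplanes. Our construction is cyclic for this reason.
\end{remark}

The construction uses very little about the grid. Let $\F$ be a field of characteristic different from $2$. Call a finite set $S\subseteq\F$ \emph{admissible} if $0,1\in S$ and $s-1\in S$ for every nonzero $s\in S$. The examples to keep in mind are $\{0,1,\ldots,m\}\subseteq\mathbb R$ and $S=\F_q$ with $q$ odd.

\begin{Theorem}\label{main-2}
For every $m\ge1$ there is a constant $C_m$ with the following property. If $S$ is admissible, $|S|=m+1$, $k\ge1$ and $n\ge2^{C_mk^2}$, then
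\[
f(S^n,k)\le mn+C_mk.
\]
\end{Theorem}

\begin{coro}\label{coro-Fq}
If $q$ is an odd prime power and $n\ge2^{C_{q-1}k^2}$, then
\[
(q-1)(n+k-1)\le f(\F_q^n,k)\le(q-1)n+C_{q-1}k.
\]
\end{coro}

The binary field behaves differently. Bishnoi, Boyadzhiyska, Das and M\'esz\'aros \cite{BBDM} observed that almost $k$-covers of $\F_2^n$ are equivalent to linear codes of minimum distance at least $k$, so that the excess grows like $\log n$ for every fixed $k\ge3$.

Our constants are large, and we make no progress for small $k$. In particular, $f(B^n,4)$ is still only known to be $n+5$ or $n+6$ for large $n$. The following questions also remain open.

\begin{problem}
Is $f(B^n,k)=n+2k-3$ when $k\ge2$ and $n$ is sufficiently large? Can the bound $C_mk$ on the excess be replaced by $Cmk$ with an absolute constant $C$?
\end{problem}

We now outline the proof. The coordinates are grouped into \emph{gates}, each supplied with $m$ hyperplanes per coordinate. The gates use exactly the $mn$ hyperplanes required by Theorem \ref{AF}, so they contribute nothing to the excess. A point on fewer than $k$ hyperplanes can be read as a computation with fewer than $k$ faulty gates. An \emph{amplifier} forces such a point onto $k$ out of $O(k)$ additional hyperplanes, provided that its input is nonzero and has $O(k)$ nonzero entries. The variables of the amplifier are themselves coordinates of the grid, so \emph{guards} watch them for unexplained nonzero values. A \emph{compressor} hashes the guards into far fewer variables and returns the result to the input of the amplifier.

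Computing with unreliable gates is an idea of von Neumann \cite{vN}. Our hash functions form a standard random expander, of the kind used for codes by Sipser and Spielman \cite{SS}. The device of letting some coordinates permute a family of parallel hyperplanes, which underlies our switches, also appears in the covers constructed by Nagy \cite{Nagy}.

Section \ref{Sec2} deduces Theorem \ref{main-1} and the corollaries from Theorem \ref{main-2} and introduces the gates. Section \ref{Sec3} proves Theorem \ref{main-2} using Lemmas \ref{test}, \ref{amplifier} and \ref{compressor}. These three lemmas are proved in Sections \ref{Sec4}, \ref{Sec5} and \ref{Sec6}, respectively.

\section{Covering Bounds and Gates}\label{Sec2}

We first derive the other results of the introduction from Theorem \ref{main-2}. We may assume that $C_m\ge1$.

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
The lower bound is Theorem \ref{HWW}. The upper bound is Theorem \ref{main-2} for $S=\{0,1,\ldots,m\}\subseteq\mathbb R$.
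\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro-CH}]
For large $k$, both $\binom k2$ and $k\ln k-k$ exceed $C_1k$. The first inequality contradicts Conjecture \ref{CHconj}. The second shows that $f(B^n,k)-n$ is larger at $n=k$ than at every sufficiently large $n$. Hence $f(B^{n+1},k)\le f(B^n,k)$ for some $n\ge k$. Restricting a cover to the facet $x_{n+1}=0$ gives the reverse inequality.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro-Fq}]
The upper bound is Theorem \ref{main-2} for $S=\F_q$. By a theorem of Bruen \cite{Bruen} (see also \cite[Theorem 4.1]{Ball}), a polynomial that is nonzero at $\bm0$ and has zeros of multiplicity at least $k$ at all other points of $\F_q^n$ has degree at least $(q-1)(n+k-1)$. Apply this to the product of the equations of a cover.
\end{proof}

For the rest of the paper, fix $k\ge1$ and an admissible set $S$ with $|S|=m+1$, and put $S^*=S\setminus\{0\}$. The $m-1$ elements $s-1$ with $s\in S\setminus\{0,1\}$ are distinct and lie in $S^*$. Let $\omega$ be the remaining element of $S^*$.

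We refer to the coordinates of $S^n$ as \emph{variables}. A \emph{gate} consists of one or two variables, said to \emph{belong} to it, together with a list of hyperplanes. There are three kinds of gates. In their descriptions, $s$ ranges over $S\setminus\{0,1\}$.

\begin{itemize}
\item Let $\lambda$ be a linear form in variables other than $y$, without constant term. The \emph{reader} $y\leftarrow\lambda$ has the variable $y$ and the hyperplanes
\[
y+\lambda=1,\qquad y=s.
\]
\item A \emph{switch} with inputs $(a,b)$ has two variables $y,y'$, different from $a,b$, and the hyperplanes
\[
y+y'+a-b=1,\qquad y+y'-a+b=2,\qquad y=s,\qquad y'=s.
\]
\item A \emph{detector} with input $a$ has one variable $y$, different from $a$, and the hyperplanes
\[
y+(1-\omega)a=1,\qquad y+a=s.
\]
\end{itemize}
Every gate has exactly $m$ hyperplanes for each variable belonging to it, and none of them contains $\bm0$. A gate is \emph{faulty} at $\bm x\in S^n$ if $\bm x$ lies on one of its hyperplanes. Once $\bm x$ is fixed, we identify variables and linear forms with their values at $\bm x$. For a set or list $V$ of variables, $\|V\|$ denotes the number of its nonzero members.

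\begin{Lemma}\label{gates}
Suppose that the gate in question is not faulty at $\bm x\in S^n$.
\begin{itemize}
\item[(i)] For a reader, $y\in\{0,1\}$, and $y=\lambda$ whenever $\lambda\in\{0,1\}$.
\item[(ii)] For a switch, $y,y'\in\{0,1\}$. If $a,b\in\{0,1\}$, then $(y,y')\ne(0,0)$ if and only if $(a,b)=(1,0)$.
\item[(iii)] For a detector, $y\ne0$ if and only if $a\notin\{0,1\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The hyperplanes $y=s$ and $y'=s$ give the assertions that $y,y'\in\{0,1\}$. Part (i) then follows from $y\ne1-\lambda$. In (ii), we have $y+y'\notin\{1-a+b,\,2+a-b\}$. This set contains $0$ if $(a,b)=(1,0)$. It equals $\{1,2\}$ in the other three cases, which forces $y=y'=0$.

In (iii), if $a=0$, then the hyperplanes exclude the values $1$ and $s$ for $y$. If $a=1$, they exclude $\omega$ and $s-1$. In both cases all of $S^*$ is excluded. If $a\notin\{0,1\}$, then the hyperplane $y+a=s$ with $s=a$ excludes $y=0$.
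\end{proof}

When $\lambda\notin\{0,1\}$, a reader may take either of the values $0$ and $1$ without being faulty. All our statements hold for every such choice.

\section{The Cyclic Construction}\label{Sec3}

In this section we state three lemmas and combine them to prove Theorem \ref{main-2}.

A \emph{check} is a tuple $\chi=(y\mid b_1,\ldots,b_d)$ of distinct variables with $0\le d\le4m$. It is \emph{violated} at $\bm x$ if $y\ne0$ and $b_1=\cdots=b_d=0$. The first lemma provides a device that notices a violation in spite of faults, and in which each fault does only a bounded amount of damage.

\begin{Lemma}\label{test}
There is an integer $c\ge1$, depending only on $m$, such that every check $\chi$ has a \emph{test} $\T(\chi)$ of the following kind. It is a family of readers and switches on at most $c^k$ new variables, with a nonempty set $O(\chi)$ of these variables designated as \emph{outputs}. The new variables are ordered, and each has a \emph{parent}, which is a variable of $\chi$ or an earlier new variable. Suppose that $e$ gates of $\T(\chi)$ are faulty at $\bm x$. Put $\delta=1$ if $\chi$ is violated at $\bm x$, and $\delta=0$ otherwise. Then:
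\begin{itemize}
\item[(i)] if $\delta=1$ and $e<k$, then $\|O(\chi)\|>0$;
\item[(ii)] $\|O(\chi)\|\le c(\delta+e)$;
\item[(iii)] at most $ce$ of the new variables are nonzero while their parents are zero.
\end{itemize}
\end{Lemma}

From now on $c$ denotes this constant. A \emph{stage} consists of some readers, whose variables are called \emph{plain}, and some checks, each supplied with its own test. The variables belonging to the gates of these tests are called \emph{test variables}. Our stages will be parts of a single system in which every variable belongs to exactly one gate. In the next two lemmas, $\bm x$ is any point of $S^n$ at which $e<k$ gates of the whole system are faulty.

We call $\bm x$ \emph{rooted} if every test variable whose parent is zero is itself zero. At a rooted point, if all variables of $\chi$ vanish, then so do all variables of $\T(\chi)$.

\begin{Lemma}[Amplifier]\label{amplifier}
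Let $V_0$ be a nonempty list of distinct variables belonging to readers or switches, and let $t\ge1$. There are a stage with at most $(6c^k)^t|V_0|$ new variables, a set $P$ of its test variables called \emph{reports}, and hyperplanes $\Pi_1,\ldots,\Pi_t$ avoiding $\bm0$, with the following properties. The checks of the stage involve only new variables and those of $V_0$, and no variable occurs in more than five of them. Moreover:
\begin{itemize}
\item[(i)] $\|P\|\le7ce$;
\item[(ii)] if $\|V_0\|>0$, then $\bm x$ lies on at least $t-\|V_0\|-11ce$ of $\Pi_1,\ldots,\Pi_t$;
\item[(iii)] if $\|V_0\|=\|P\|=0$ and $\bm x$ is rooted, then all variables of the stage vanish.
\end{itemize}
\end{Lemma}

A \emph{cell} is a set of at most four variables, and it is \emph{active} if one of them is nonzero. A \emph{row} is a sequence of cells. A \emph{start} is an active cell that is first in its row or follows an inactive cell. The next lemma reduces up to $R^3$ rows to about $R^2$ variables. The number of nonzero outputs is controlled by the number of starts, however many cells are active.

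\begin{Lemma}[Compressor]\label{compressor}
Let $K\ge k$, $L\ge1$ and $R\ge2(9K^2L)^4$ be integers. There is a stage with at most $216mKLc^kR^2$ variables, in which the linear forms of some readers are left blank, with the following properties. Its checks involve only its plain variables, and no variable occurs in more than $6m$ of them. Let $V_0$ list the outputs of all its tests.

Given at most $R^3$ rows of length $L$, none containing a plain variable of this stage, the blanks can be filled so that the following hold whenever the rows have at most $K$ starts in total at $\bm x$:
\begin{itemize}
\item[(i)] $\|V_0\|\le42cmK$;
\item[(ii)] if $\|V_0\|=0$, then all variables in the rows and all plain variables of the stage vanish.
\end{itemize}
\end{Lemma}

The blanks allow us to close the cycle: we can build further gates on top of the compressor and decide only afterwards what it reads.

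\begin{proof}[\bf Proof of Theorem \ref{main-2}]
Put
\[
K=15ck,\qquad L=7mkc^k,\qquad t=44cmK,\qquad R=\lceil n^{1/3}\rceil.
\]
If $C_m$ is large enough, then $R\ge2(9K^2L)^4$. We build the system in five steps.

\medskip
\noindent\emph{Step 1.} Take the compressor of Lemma \ref{compressor}, with output list $V_0$.

\smallskip
\noindent\emph{Step 2.} Take the amplifier of Lemma \ref{amplifier} for $V_0$ and $t$, with reports $P$ and hyperplanes $\Pi_1,\ldots,\Pi_t$.

\smallskip
\noindent\emph{Step 3.} Give every test variable $y$ of the two stages a \emph{guard}. If $a$ is the parent of $y$, the guard is a sequence of $k$ cells. Each cell consists of four new variables: those of a switch with inputs $(y,a)$, a detector with input $y$, and a detector with input $a$.

\smallskip
\noindent\emph{Step 4.} The number of variables used so far is at most
\[
(4k+1)\bigl(1+(6c^k)^t\bigr)\cdot216mKLc^kR^2=2^{O_m(k^2)}n^{2/3},
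\]
which is at most $n$ if $C_m$ is large enough. Add \emph{spare} variables $y$, each with the reader $y\leftarrow0$, until there are exactly $n$ variables.

\smallskip
\noindent\emph{Step 5.} For each variable $a$ that is a parent, form a row by concatenating the guards of its children. A child of $a$ lies in the test containing $a$ or in the test of a check in which $a$ occurs. Since $a$ occurs in at most $6m$ checks of the two stages, this row has at most $(6m+1)c^kk\le L$ cells. For each report and each spare variable $y$, form a row with the single cell $\{y\}$. Extend all rows to length $L$ by empty cells. The rows are nonempty and have no variables in common, so there are at most $n\le R^3$ of them. Fill in the blanks of the compressor using these rows.

\medskip
Let $\mathcal H$ consist of the hyperplanes of all gates together with $\Pi_1,\ldots,\Pi_t$. None of them contains $\bm0$, and
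\[
|\mathcal H|=mn+t=mn+660c^2mk.
\]
Let $\bm x\in S^n$ lie on fewer than $k$ members of $\mathcal H$. We must show that $\bm x=\bm0$. The number $e$ of gates that are faulty at $\bm x$ is less than $k$.

Call a test variable $y$ with parent $a$ \emph{flagged} if
\[
(a,y)\notin\{(0,0),(1,0),(1,1)\}.
\]
Consider a cell in the guard of $y$ none of whose three gates is faulty. By Lemma \ref{gates},
\begin{equation}\label{flag}
\text{this cell is active if and only if $y$ is flagged.}
\end{equation}

\begin{claim}\label{starts}
The rows have at most $K$ starts in total.
\end{claim}

A nonzero spare variable has a faulty reader, and $\|P\|\le7ce$ by Lemma \ref{amplifier}(i). So the rows of spare variables and reports contribute at most $e+7ce$ starts. In the remaining rows, there are at most $2e$ starts for which the start itself or the preceding cell has a faulty gate.

Consider any other start, lying in the guard of a variable $y$ with parent $a$. By \eqref{flag}, $y$ is flagged, and the preceding cell, if there is one, lies in the guard of a child of $a$ that is not flagged. In particular, the start is the first cell in the guard of $y$. Both $a$ and $y$ belong to readers or switches, and at most $2e$ variables of such gates lie outside $\{0,1\}$. There are three cases.
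\begin{itemize}
\item If $a\notin\{0,1\}$, then every child of $a$ is flagged, so the start is the first cell in the row of $a$. There are at most $2e$ such starts.
\item There are at most $2e$ such starts with $y\notin\{0,1\}$.
\item Otherwise $(a,y)=(0,1)$. By Lemma \ref{test}(iii), there are at most $ce$ such starts.
\end{itemize}
The total is at most $7e+8ce\le K$, which proves the claim.

By Claim \ref{starts} and Lemma \ref{compressor}(i), we have $\|V_0\|\le42cmK$. If $\|V_0\|>0$, then Lemma \ref{amplifier}(ii) places $\bm x$ on at least
\[
44cmK-42cmK-11ck\ge k
\]
of the hyperplanes $\Pi_i$, contrary to the choice of $\bm x$. Hence $\|V_0\|=0$.

By Lemma \ref{compressor}(ii), all variables of the guards, all reports, all spare variables and all plain variables of the compressor vanish. Each guard has $k>e$ cells, so it has a cell without a faulty gate. This cell is inactive, so \eqref{flag} shows that no test variable is flagged. Thus $\bm x$ is rooted. The checks of the compressor involve only its plain variables, so its test variables vanish as well. Finally, all variables of the amplifier vanish by Lemma \ref{amplifier}(iii). Therefore $\bm x=\bm0$, and $\mathcal H$ is an almost $k$-cover.
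\end{proof}

\section{Tests That Tolerate Faults}\label{Sec4}

This section proves Lemma \ref{test}. We first build a \emph{module}, which evaluates a check correctly in the absence of faults. The ways in which a module can miss a violation are again described by checks, so the construction can be iterated.

Let $\chi=(y\mid b_1,\ldots,b_d)$. For each variable $v$ of $\chi$ and each $s\in S^*$, introduce a reader
\[
p_{v,s}\leftarrow s^{-1}v
\]
with parent $v$. Put $W_0=\{p_{y,s}:s\in S^*\}$, and enumerate the variables $p_{b_j,s}$ as $p_1,\ldots,p_{dm}$. For $i=1,\ldots,dm$ in turn, introduce a switch with inputs $(w,p_i)$ for every $w\in W_{i-1}$. Both variables of this switch have parent $w$. Let $W_i$ be the set of variables belonging to the switches introduced at step $i$.

These gates form the module of $\chi$, and its outputs are the variables in $W_{dm}$. Its \emph{inner checks} are:
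\begin{itemize}
\item[(a)] the check $(y\mid p_{y,s}:s\in S^*)$;
\item[(b)] the checks $(p_{b_j,s}\mid b_j)$ for $1\le j\le d$ and $s\in S^*$;
\item[(c)] the check $(w\mid p_i,z,z')$ for each switch, where $(w,p_i)$ are its inputs and $z,z'$ are its variables.
\end{itemize}
Each of these has at most $4m$ variables after the bar, so it is a check. Since $d\le4m$, there is an integer $c_0\ge2$, depending only on $m$, such that every module has at most $c_0$ variables and at most $c_0$ inner checks. We call a module faulty if one of its gates is faulty.

\begin{Lemma}\label{module}
The module of $\chi$ has the following properties at every $\bm x\in S^n$.
\begin{itemize}
\item[(i)] If $\chi$ is violated, then some output is nonzero or some inner check is violated.
\item[(ii)] If the module is not faulty, then no inner check is violated, every nonzero variable of the module has a nonzero parent, and the outputs vanish unless $\chi$ is violated.
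\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $\chi$ is violated and no inner check is. By (a), $\|W_0\|>0$, and by (b), $p_1=\cdots=p_{dm}=0$. Then (c) shows that $\|W_{i-1}\|>0$ implies $\|W_i\|>0$. This proves (i).

Now suppose that the module is not faulty. By Lemma \ref{gates}, all its variables lie in $\{0,1\}$. If $v=0$, then every $p_{v,s}$ vanishes, and if $v=s\ne0$, then $p_{v,s}=1$. A switch with inputs $(w,p_i)$ has a nonzero variable exactly when $w=1$ and $p_i=0$. This gives the first two assertions of (ii). It also shows that $\|W_{dm}\|>0$ implies $\|W_0\|>0$ and $p_1=\cdots=p_{dm}=0$. In that case $y\ne0$ and $b_1=\cdots=b_d=0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{test}]
The test $\T(\chi)$ has $k$ generations of modules. The first generation is the module of $\chi$. For $1\le j<k$, generation $j+1$ contains one new module for each inner check of each module in generation $j$. Let $O(\chi)$ be the union of the outputs of all these modules, and order the variables as they are introduced. Put $c=2c_0^2$. The number of variables is at most $c_0+c_0^2+\cdots+c_0^k\le c^k$.

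Suppose that $\chi$ is violated and $\|O(\chi)\|=0$. By Lemma \ref{module}(i), the first module has a violated inner check. Applying the same statement to the module of that check, and so on, we find a module with a violated inner check in each of the $k$ generations. By Lemma \ref{module}(ii), all these modules are faulty, so $e\ge k$. This proves (i).

If a module has a nonzero output, then it is faulty or its check is violated. In the second case, that check is either $\chi$ or an inner check of a faulty module. There are at most $e$ faulty modules, so
\[
\|O(\chi)\|\le c_0(e+\delta+c_0e)\le c(\delta+e).
\]
This proves (ii). A nonzero variable whose parent is zero lies in a faulty module, so there are at most $c_0e$ such variables. This proves (iii).
\end{proof}

\section{The Amplifier}\label{Sec5}

The amplifier works in $t$ rounds, with one hyperplane for each round. A round without faults keeps at least one nonzero entry of its input and creates no new ones. The point can avoid the hyperplane of such a round only by losing a nonzero entry.

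\begin{proof}[\bf Proof of Lemma \ref{amplifier}]
Let $1\le i\le t$, and suppose that the list $V_{i-1}=(v_1,\ldots,v_M)$ has been defined. Round $i$ has new readers
\begin{equation}\label{round}
u_j\leftarrow u_{j-1}+v_j,\qquad
r_j\leftarrow\tfrac12(v_j+u_j-u_{j-1}),\qquad 1\le j\le M,
\end{equation}
and, for each $j$, the three checks
\begin{equation}\label{roundchecks}
(u_j\mid u_{j-1},v_j),\qquad (v_j\mid u_{j-1},r_j),\qquad (r_j\mid v_j).
\end{equation}
Here $u_0$ stands for the constant $0$ and is omitted from the checks. Let $P_i$ be the set of outputs of the tests of these $3M$ checks. Let $V_i$ be the list consisting of $r_1,\ldots,r_M$ and the variables in $P_i$, and let $\Pi_i$ be the hyperplane $u_M=1$. Finally, put $P=P_1\cup\cdots\cup P_t$.

Round $i$ introduces at most $5c^k|V_{i-1}|$ variables, and $V_i$ consists of some of them. The total number of new variables is therefore at most $\sum_{i=1}^t(5c^k)^i|V_0|\le(6c^k)^t|V_0|$. A variable $r_j$ occurs in two checks of its own round and at most three of the next round. Every other variable occurs in at most three checks.

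Call an index $j$ of round $i$ \emph{bad} if one of $v_j,u_{j-1},u_j,r_j$ belongs to a faulty gate, and let $b_i$ be the number of bad indices in that round. The reader of a variable $u_j$ affects at most two indices of its round. The reader of $r_j$ affects one index of its round and at most one of the next. Any other gate has at most two variables, each occurring at most once in the lists $V_0,\ldots,V_{t-1}$. Hence
\begin{equation}\label{bad}
b_1+\cdots+b_t\le2e.
\end{equation}
At an index that is not bad, the four variables lie in $\{0,1\}$, and Lemma \ref{gates}(i) applied to \eqref{round} leaves only the following possibilities.
\begin{equation}\label{table}
\begin{array}{c|c}
(u_{j-1},v_j)&(u_j,r_j)\\ \hline
(0,0)&(0,0)\\
(1,0)&(1,0)\\
(0,1)&(1,1)\\
(1,1)&(0,0),\ (1,0)\text{ or }(1,1)
\end{array}
\end{equation}
In each case none of the checks \eqref{roundchecks} is violated. Thus at most $6e$ checks of the stage are violated, and Lemma \ref{test}(ii) gives $\|P\|\le c(6e+e)$. This proves (i).

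For (ii), suppose that $\|V_0\|>0$. We first show that $\|V_i\|>0$ for all $i$. Otherwise, choose $i$ with $\|V_{i-1}\|>0$ and $\|V_i\|=0$. Then $\|P_i\|=0$, so no check of round $i$ is violated, by Lemma \ref{test}(i). Let $j$ be the first index with $v_j\ne0$. The checks of the first type give $u_1=\cdots=u_{j-1}=0$. The check $(v_j\mid u_{j-1},r_j)$ then gives $r_j\ne0$, a contradiction.

Put $\varepsilon_i=1$ if $\bm x\notin\Pi_i$, and $\varepsilon_i=0$ otherwise. We claim that
\begin{equation}\label{decrease}
\|V_i\|\le\|V_{i-1}\|-\varepsilon_i+2b_i+\|P_i\|.
\end{equation}
By \eqref{table}, at an index that is not bad, $r_j\ne0$ implies $v_j\ne0$. So the number of nonzero $r_j$ is at most $\|V_{i-1}\|+b_i$. This proves \eqref{decrease} unless $b_i=0$ and $\varepsilon_i=1$. In that case $u_M=0$, whereas $u_j=1$ at the first index with $v_j\ne0$. Hence there is an index $j'$ with $u_{j'-1}=1$ and $u_{j'}=0$. By \eqref{table}, we have $v_{j'}=1$ and $r_{j'}=0$. So the number of nonzero $r_j$ is at most $\|V_{i-1}\|-1$, and \eqref{decrease} holds again.

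Summing \eqref{decrease} over $i$ and using \eqref{bad} and (i), we obtain
\[
\varepsilon_1+\cdots+\varepsilon_t\le\|V_0\|+4e+7ce\le\|V_0\|+11ce.
\]
This proves (ii).

For (iii), the hypothesis $\|P\|=0$ and Lemma \ref{test}(i) show that no check of the stage is violated. If $\|V_{i-1}\|=0$, then the checks of the first and third types force all $u_j$ and $r_j$ of round $i$ to vanish. Since $\bm x$ is rooted, the test variables of round $i$ vanish too, and in particular $\|V_i\|=0$. Induction on $i$ completes the proof.
\end{proof}

\section{Compression and Random Labels}\label{Sec6}

It remains to prove Lemma \ref{compressor}. Each cell will be hashed $9K$ times, so that a few faults cannot hide it. Consecutive hash values of a row share a label. This lets a check recognize that a nonzero hash value merely continues an earlier one, so that it need not be counted again.

Write $[N]=\{1,\ldots,N\}$ and put $H=9KL$. We call the elements of $[H]$ \emph{levels}. Given maps $g_1,\ldots,g_H:[R^3]\to[R]$ and a set $\A\subseteq[R^3]$, call a pair $(G,h)\in\A\times[H]$ \emph{crowded} if $g_h(G)=g_h(G')$ for some $G'\in\A\setminus\{G\}$.

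\begin{Lemma}\label{labels}
If $R\ge2(KH)^4$, then the maps $g_1,\ldots,g_H$ can be chosen so that every set $\A$ with $|\A|\le K$ has at most $8K$ crowded pairs.
\end{Lemma}

\begin{proof}
Choose all values $g_h(G)$ independently and uniformly from $[R]$. Fix $\A$ with $|\A|=r$, where $1\le r\le K$. Call $(G,h)\in\A\times[H]$ a \emph{repeat} if $g_h(G)=g_h(G')$ for some $G'\in\A$ with $G'<G$. The number of crowded pairs is at most twice the number of repeats.

Exposing the values in increasing order of $G$ shows that any given $4r$ pairs are all repeats with probability at most $(K/R)^{4r}$. There are $\binom{rH}{4r}\le H^{4r}$ ways to choose these pairs and at most $R^{3r}$ ways to choose $\A$. Thus the probability that some nonempty $\A$ of size at most $K$ has at least $4|\A|$ repeats is at most
\[
\sum_{r=1}^K\Bigl(\frac{(KH)^4}{R}\Bigr)^r\le\sum_{r=1}^K2^{-r}<1.\qedhere
\]
\end{proof}

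\begin{proof}[\bf Proof of Lemma \ref{compressor}]
Let $\Lambda=[4]\times S^*$, so that $|\Lambda|=4m$. For $h\in[H]$, $\nu\in\Lambda$ and $\alpha,\beta\in[R]$, introduce a reader with variable $z^h_{\nu,\alpha,\beta}$ and a blank form. For $h\in[H]$, $\nu\in\Lambda$, $j\in[2R]$ and $\beta\in[R]$, introduce the reader
\[
w^h_{\nu,j,\beta}\leftarrow w^h_{\nu,j-1,\beta}+z^h_{\nu,j,\beta}.
\]
Here $w^h_{\nu,0,\beta}$, and $z^h_{\nu,j,\beta}$ for $j>R$, stand for the constant $0$ and are omitted from the checks below. The readers with level $h$ and last index $\beta$ form the \emph{column} $(h,\beta)$.

Each plain variable receives one check, namely
\begin{align}
&\bigl(w^h_{\nu,j,\beta}\ \big|\ w^h_{\nu,j-1,\beta},\ z^h_{\nu,j,\beta}\bigr),\label{wcheck}\\
&\bigl(z^h_{\nu,\alpha,\beta}\ \big|\ w^{h-1}_{\mu,R+\beta,\alpha}:\mu\in\Lambda\bigr).\label{zcheck}
\end{align}
For $h=1$, the list after the bar in \eqref{zcheck} is empty. Each plain variable occurs in at most $4m+2\le6m$ checks. There are $12mHR^2$ plain variables and equally many tests, so the stage has at most $24mHc^kR^2=216mKLc^kR^2$ variables.

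Now suppose that the rows are given, and identify them with distinct elements of $[R^3]$. Number the variables within each cell. For a row $G$, a level $h$ and $i\in[4]$, let $v(G,h,i)$ be the $i$-th variable in cell number $\lceil h/(9K)\rceil$ of $G$, or $0$ if that cell has fewer than $i$ variables. We say that $G$ is \emph{active at level $h$} if this cell is active. Thus each cell is inspected at $9K$ consecutive levels.

Since $R\ge2(KH)^4$, we may take $g_1,\ldots,g_H$ from Lemma \ref{labels}. Put $g_0(G)=1$ for all $G$. For $\nu=(i,s)$, fill in the blanks by
\begin{equation}\label{hash}
z^h_{\nu,\alpha,\beta}\leftarrow s^{-1}\sum_{G:\ g_{h-1}(G)=\alpha,\ g_h(G)=\beta}v(G,h,i).
\end{equation}

Fix $\bm x$ with $e<k$ faulty gates and at most $K$ starts. Let $\A$ be the set of rows having an active cell. Each such row contains a start, so $|\A|\le K$, and $\A$ has at most $8K$ crowded pairs.

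\begin{claim}\label{alone}
Suppose that $G$ is active at level $h$ and that $(G,h)$ is not crowded. Put $\beta=g_h(G)$. Then there is a $\nu\in\Lambda$ such that the form \eqref{hash} equals $1$ for $\alpha=g_{h-1}(G)$ and $0$ for every other $\alpha$. If the column $(h,\beta)$ has no faulty reader, then $w^h_{\nu,j,\beta}=1$ for all $j>R$.
\end{claim}

Indeed, choose $i$ such that $s=v(G,h,i)$ is nonzero, and put $\nu=(i,s)$. Every other row $G'$ with $g_h(G')=\beta$ lies outside $\A$ and contributes nothing to \eqref{hash}. This gives the first assertion. If the column has no faulty reader, then Lemma \ref{gates}(i) shows that $z^h_{\nu,\alpha,\beta}$ is $1$ for $\alpha=g_{h-1}(G)$ and $0$ otherwise. The same lemma then shows, by induction on $j$, that $w^h_{\nu,j,\beta}$ is $0$ for $j<g_{h-1}(G)$ and $1$ for $j\ge g_{h-1}(G)$. This proves the claim.

To prove (i), we count the violated checks. There are at most $e$ of them whose first variable has a faulty reader. These include all violated checks \eqref{wcheck}, because in such a check the reader has a nonzero variable and its form is zero.

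Every other violated check has the form \eqref{zcheck}, with $z^h_{\nu,\alpha,\beta}\ne0$ and a reader that is not faulty. Its form \eqref{hash} is then nonzero, so some row $G$ with $g_{h-1}(G)=\alpha$ and $g_h(G)=\beta$ is active at level $h$. Charge the check to $(G,h)$. Each pair is charged at most $|\Lambda|=4m$ times, and each charged pair falls under one of the following cases.
\begin{itemize}
\item Either $h=1$, or $G$ is not active at level $h-1$. Then $h$ is the first level that inspects some start of $G$. There are at most $K$ such pairs.
\item The row $G$ is active at level $h-1$, and $(G,h-1)$ is crowded. There are at most $8K$ such pairs.
\item The row $G$ is active at level $h-1$, and $(G,h-1)$ is not crowded. Since the check is violated, $w^{h-1}_{\mu,R+\beta,\alpha}=0$ for all $\mu$. By Claim \ref{alone}, the column $(h-1,\alpha)$ has a faulty reader. This column determines $h$ and $G$, because $G$ is the only member of $\A$ with $g_{h-1}(G)=\alpha$. There are at most $e$ such pairs.
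\end{itemize}
Hence at most $e+4m(9K+e)\le41mK$ checks are violated. Lemma \ref{test}(ii) now gives
\[
\|V_0\|\le c(41mK+e)\le42cmK,
\]
which proves (i).

For (ii), suppose that $\|V_0\|=0$. By Lemma \ref{test}(i), no check is violated. If $h=1$, or if all plain variables of level $h-1$ vanish, then \eqref{zcheck} forces all $z^h_{\nu,\alpha,\beta}$ to vanish, and \eqref{wcheck} then forces all $w^h_{\nu,j,\beta}$ to vanish. By induction on $h$, all plain variables of the stage are zero.

Suppose that some row $G$ has an active cell. Among the $9K$ levels $h$ that inspect this cell, there are at least $K$ for which $(G,h)$ is not crowded. By Claim \ref{alone}, each of these levels contains a reader whose form equals $1$. Its variable is zero, so the reader is faulty. This gives $e\ge K\ge k$, a contradiction. Thus all variables in the rows vanish.
\end{proof}

\end{document}
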